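\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The strong Rees property by counting generators]
{The strong Rees property of powers of the maximal ideal by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short elementary proof of the theorem of
Puthenpurakal, Watanabe and Yoshida on the strong Rees property of
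Ratliff-Rush closed powers of the maximal ideal. It rests on an extremal
argument modelled on Petridis's proof of Pl\"unnecke's inequality, and it
uses no superficial elements, no Rees algebras and no extension of the
residue field. It also shows that their assumption $\depth A\ge 2$ can be
dropped.

We then show that their assumption on local cohomology is necessary for
large powers.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Noetherian local ring, $G=\bigoplus_{n\ge0}\m^n/\m^{n+1}$
its associated graded ring, and $\M=G_+$. Write $\mu(-)$ for the minimal
number of generators. By work of D.~Rees and J.~Watanabe \cite{JW}, an
$\m$-primary $\m$-full ideal $I$ satisfies $\mu(J)\le\mu(I)$ whenever
$J\supset I$. Puthenpurakal, K.-i.~Watanabe and Yoshida \cite{PWY} introduced
the strict form of this condition.

\par\vspace{2mm}\noindent
{\bf Definition (Strong Rees Property).}
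An $\m$-primary ideal $I$ has the \emph{strong Rees property}, or SRP, when
each ideal properly containing $I$ can be generated by fewer than $\mu(I)$
elements.

\par\vspace{2mm}
Their main theorem \cite[Theorem 3.2]{PWY} says that a Ratliff-Rush closed
power $\m^\ell$ has SRP, provided that $\depth A\ge2$ and that $H^1_\M(G)$ has
finite length. The proof in \cite{PWY} has two parts. Given
$J\supsetneq\m^\ell$ with $\mu(J)\ge\mu(\m^\ell)$, a superficial element and
$\m$-fullness are used to show that the module
$C=\bigoplus_n\m^nJ/\m^{n+\ell}$ over the Rees algebra has dimension at most
one. Then the local cohomology of $C$ is controlled through three auxiliary
modules that are not finitely generated, with the help of
\cite[Proposition 4.7]{P1} and \cite[Theorem 6.2]{P2}. Puthenpurakal \cite{P3}
adapted this method to integral closures of powers. We know of no different
proof in the literature.

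Our purpose is to prove the following statement directly. It is the theorem
of \cite{PWY} with the assumption on $\depth A$ removed.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{Main}.}
\emph{If $H^1_\M(G)$ has finite length, then every Ratliff-Rush closed power
$\m^\ell$, $\ell\ge1$, has the strong Rees property.}

\par\vspace{2mm}
The idea is to take a counterexample $J$ with as many generators as possible.
A single exact sequence then shows that the lengths of $\m^nJ/\m^{n+\ell}$ are
bounded. It follows that any socle element of $J/\m^\ell$ yields a
one-dimensional ideal of $G$ itself, and the hypothesis on $H^1_\M(G)$ forbids
such an ideal. The only outside facts needed are the existence of Hilbert
polynomials and parameters and the basic properties of local cohomology.

The plan of reaching a contradiction from $H^1$ of a one-dimensional module is
taken from \cite{PWY}. The extremal choice of $J$, followed by adjoining one
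multiplier at a time, is the device of Petridis \cite{Pe} for sumsets, which
Lecouvey \cite{Le} carried over to dimensions of products of subspaces. Here it
is applied to numbers of generators; see also Remark \ref{Origin}.

The theorem is proved in Section 3. In Section 4, which is not needed for that
proof, we treat arbitrary $\m$-primary ideals and obtain the following converse.

\par\vspace{2mm}\noindent
{\bf Corollary \ref{Asymptotic}.}
\emph{When $\depth A>0$, all large powers of $\m$ have the strong Rees property
if and only if $H^1_\M(G)$ has finite length.}

\section{Preliminaries}

We keep the notation of the introduction. The residue field $k=A/\m$ is
arbitrary, $\lambda(-)$ denotes length, and $A$ itself counts as an ideal. In
\cite{PWY}, local cohomology is taken with respect to the graded maximal ideal
of the Rees algebra of $\m$. The image of that ideal in $G$ is our $\M$, so the
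two meanings of $H^1_\M(G)$ agree.

\subsection{Ratliff-Rush closure}

\begin{defn}[\cite{RR}]
For an ideal $I$, put $\widetilde I=\bigcup_{n\ge0}(I^{n+1}:I^n)$. One calls $I$
\emph{Ratliff-Rush closed} when $\widetilde I=I$.
\end{defn}

If $I=\m^\ell$ with $\ell\ge1$ and $\m^na\subset\m^nI$, then multiplying by
$\m^{n(\ell-1)}$ gives $I^na\subset I^{n+1}$. Hence
\begin{equation}\label{colon}
\m^nI:\m^n=I\quad\text{for all $n\ge1$, if $I=\m^\ell$ is Ratliff-Rush closed.}
\end{equation}

\subsection{Graded modules of dimension one}

We include a proof of the following standard fact.

\begin{lemma}\label{DimOne}
Let $M$ be a finitely generated graded $G$-module. Suppose that $M$ has a graded
submodule $N$ for which the numbers $\dim_kN_n$ are bounded, and are nonzero for
all large $n$. Then $H^1_\M(M)$ has infinite length.
\end{lemma}

\begin{proof}
The Hilbert polynomial of $N$ is a nonzero constant, so $\dim N=1$. Let $f\in\M$
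be a homogeneous parameter for $N$, of any degree. Then
$H^1_\M(N)=H^1_{(f)}(N)$ is the cokernel of $N\to N_f$. Since $N_f\ne0$ and $f$
acts bijectively on it, $N_f$ is nonzero in infinitely many negative degrees,
while $N$ is not. So $H^1_\M(N)$ has infinite length. The claim follows from the
exact sequence
\[
H^0_\M(M/N)\longrightarrow H^1_\M(N)\longrightarrow H^1_\M(M),
\]
whose first term has finite length.
\end{proof}

\section{Counting generators over a power of the maximal ideal}

\begin{thm}[cf.\ {\cite[Theorem 3.2]{PWY}}]\label{Main}
Let $(A,\m)$ be a Noetherian local ring for which $H^1_\M(G)$ has finite length.
Then every Ratliff-Rush closed power $\m^\ell$, $\ell\ge1$, has the strong Rees
property.
\end{thm}

The key step is the next lemma, which holds in every Noetherian local ring.

\begin{lemma}\label{Growth}
If an $\m$-primary ideal $I$ does not have the strong Rees property, then there is
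an ideal $J\supsetneq I$ such that
\[
\lambda(\m^nJ/\m^nI)\le\lambda(J/I)\qquad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
Every ideal containing $I$ is generated by at most $\mu(I)+\lambda(A/I)$
elements, so we may choose $J\supsetneq I$ with $\mu(J)$ as large as possible. As
SRP fails, $\mu(J)\ge\mu(I)$. Thus $\mu(K)\le\mu(J)$ for every ideal $K$
containing $I$, including $K=I$.

Let $L$ be an ideal and $c\in A$ an element with $cI\subset L$. Then
$K=J\cap(L:c)$ contains $I$, and we have an exact sequence
\[
0\longrightarrow K\xrightarrow{\;b\,\mapsto\,(-cb,\,b)\;}L\oplus J
\xrightarrow{\;(y,\,b)\,\mapsto\,y+cb\;}L+cJ\longrightarrow0 .
\]
Tensoring with $k$ gives
\begin{equation}\label{super}
\mu(L)+\mu(J)\le\mu(K)+\mu(L+cJ).
\end{equation}
Since $\mu(K)\le\mu(J)$, we conclude that $\mu(L)\le\mu(L+cJ)$.

Now let $i\ge0$ and write $\m^i=(c_1,\dots,c_r)$. Start from $L=\m^iI$ and add
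$c_1J,\dots,c_rJ$ one after another. Each ideal in this chain contains all the
$c_jI$, so $\mu$ never decreases, and the last ideal is $\m^iJ$. Hence
$\mu(\m^iI)\le\mu(\m^iJ)$. Summing over $0\le i<n$ gives
$\lambda(I/\m^nI)\le\lambda(J/\m^nJ)$, and therefore
\[
\lambda(\m^nJ/\m^nI)=\lambda(J/I)+\lambda(I/\m^nI)-\lambda(J/\m^nJ)
\le\lambda(J/I).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
Suppose that $I=\m^\ell$ is Ratliff-Rush closed but does not have SRP, and take $J$
as in Lemma \ref{Growth}. As $J/I$ is nonzero of finite length, there is an element
$a\in J\setminus I$ with $\m a\subset I$. Then
$\m^na\subset\m^{n-1}I=\m^{\ell+n-1}$ for $n\ge1$, so
\[
N=\bigoplus_{n\ge1}\frac{\m^na+\m^nI}{\m^nI}\;\subset\;
\bigoplus_{n\ge1}\frac{\m^{\ell+n-1}}{\m^{\ell+n}}
\]
is a graded ideal of $G$. Each summand of $N$ is nonzero by \eqref{colon}. The
$n$-th summand lies in $\m^nJ/\m^nI$, so its length is at most $\lambda(J/I)$. By
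Lemma \ref{DimOne}, $H^1_\M(G)$ has infinite length, contrary to the hypothesis.
\end{proof}

\begin{rem}\label{Origin}
For $c=1$, inequality \eqref{super} is the familiar
$\mu(L)+\mu(J)\le\mu(L\cap J)+\mu(L+J)$. It implies the theorem of Ikeda and
J.~Watanabe \cite{IW} that, in an Artinian local ring, the ideals with the largest
number of generators form a lattice.
\end{rem}

\begin{cor}[{\cite[Corollary 3.5]{PWY}} when $\depth G\ge2$]\label{AllPowers}
Suppose that $\depth G\ge1$ and that $H^1_\M(G)$ has finite length, as happens when
$\depth G\ge2$. Then all the ideals $\m^\ell$, $\ell\ge1$, have the strong Rees
property.
\end{cor}

\begin{proof}
The initial form of an element of $\widetilde{\m^\ell}\setminus\m^\ell$ would be a
nonzero element of $G$ killed by a power of $\M$. So $\m^\ell$ is Ratliff-Rush
closed, and Theorem \ref{Main} applies.
\end{proof}

The following ring is not covered by the theorem of \cite{PWY}.

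\begin{exam}
Let $A=k[[x,y,z,w]]/(xz,xw,yz,yw)$, which has depth one. From the exact sequence
\[
0\longrightarrow G\longrightarrow k[x,y]\oplus k[z,w]\longrightarrow k
\longrightarrow0
\]
we get $H^0_\M(G)=0$ and $H^1_\M(G)\cong k$. By Corollary \ref{AllPowers}, $\m^\ell$
has SRP for all $\ell\ge1$.
\end{exam}

\section{Which hypotheses are needed?}

Two questions remain after Theorem \ref{Main}.

\begin{quest}
\leavevmode
\begin{enumerate}
\item[$(1)$] Does the argument apply to ideals other than powers of $\m$?
\item[$(2)$] Can the hypothesis on $H^1_\M(G)$ also be removed?
\end{enumerate}
\end{quest}

The first has a positive answer.

\begin{prop}
Let $I$ be an $\m$-primary ideal with $\m^nI:\m^n=I$ for all $n\ge1$, and put
$M=\bigoplus_{n\ge0}\m^nI/\m^{n+1}I$. If $H^1_\M(M)$ has finite length, then $I$ has
the strong Rees property.
\end{prop}

\begin{proof}
If SRP fails, choose $J$ and $a$ as in the proof of Theorem \ref{Main}. Then
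$\bigoplus_{n\ge1}(\m^na+\m^nI)/\m^nI$ is a graded submodule of $M$ whose summands
are nonzero and have length at most $\lambda(J/I)$. This contradicts Lemma
\ref{DimOne}.
\end{proof}

Sections 3 and 4 of \cite{PWY} contain examples showing that the answer to the
second question is negative. In fact SRP fails eventually in every ring that
violates the hypothesis.

\begin{prop}\label{Converse}
If $H^1_\M(G)$ has infinite length, then for all large $\ell$ the ideal $\m^\ell$
does not have the strong Rees property.
\end{prop}

\begin{proof}
Write $G$ as a graded quotient of $S=k[X_1,\dots,X_v]$. By graded local duality
\cite[Theorem 3.6.19]{BH}, $H^1_\M(G)$ is, up to a shift, the graded $k$-dual of
$E=\Ext_S^{v-1}(G,S)$. So $E$ has infinite length, and $E_P\ne0$ for some graded
prime $P\ne S_+$. Then $G_P$ has projective dimension at least $v-1$ over $S_P$,
while $\height P\le v-1$. The Auslander--Buchsbaum formula gives $\height P=v-1$ and
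$\depth G_P=0$. Thus $P$ is an associated prime of $G$, and $G$ has a graded ideal
$N$ of dimension one.

For large $\ell$ we have $N_\ell=G_1N_{\ell-1}$ and
$\dim_kN_{\ell-1}=\dim_kN_\ell>0$. Let $J\subset\m^{\ell-1}$ be the preimage of
$N_{\ell-1}$. Then $J/\m^\ell=N_{\ell-1}$ and $\m J/\m^{\ell+1}=N_\ell$. Hence
$J\supsetneq\m^\ell$ and
\[
\mu(J)=\mu(\m^\ell)+\lambda(J/\m^\ell)-\lambda(\m J/\m^{\ell+1})=\mu(\m^\ell).
\qedhere
\]
\end{proof}

\begin{cor}\label{Asymptotic}
For a Noetherian local ring with $\depth A>0$, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $H^1_\M(G)$ has finite length.
\item[$(2)$] $\m^\ell$ has the strong Rees property for all large $\ell$.
\item[$(3)$] $\m^\ell$ has the strong Rees property for infinitely many $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
All large powers of an ideal containing a nonzerodivisor are Ratliff-Rush closed
\cite{RR}, so Theorem \ref{Main} gives $(1)\Rightarrow(2)$. The implication
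$(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ follows from Proposition
\ref{Converse}.
\end{proof}

\end{document}
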